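\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmks}{Remarks}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[3--braid knots of finite concordance order]{3--braid knots of finite concordance order:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lisca's theorem on 3--braid knots of finite smooth concordance order, in a corrected form. The original statement leaves out a family of ribbon knots, and we exhibit a counterexample to it. The corollary that such knots are ribbon or amphichiral remains true.
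\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Lisca~\cite[Theorem~1.1]{Li17} sorted the 3--braid knots of finite concordance order into three families. His proof obtains a lattice embedding from Donaldson's theorem and then studies it through a long series of contractions and case distinctions. We replace that analysis with one observation: apart from an easy case, the coordinates of the embedding are the triangles of a triangulated surface.

The surface also reveals a case that is missing from~\cite{Li17}. As a result, \emph{Lisca's theorem is false as stated}, and his second family has to be enlarged. We prove the theorem with this single change, and we prove that a change is unavoidable.

We first fix some terminology. Concordance is always smooth. We write $\si_1,\si_2$ for the standard generators of $B_3$ and $\overline K$ for the mirror image of a knot $K$. We call $K$ \emph{amphichiral} if $\overline K$ is isotopic to $K$ or to its reverse, and \emph{chiral} otherwise. A braid is \emph{quasi--positive} if it is a product of conjugates of the standard generators.

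The first and last entries of a string of integers are regarded as neighbours. To \emph{blow down} an entry equal to $1$, delete it and subtract $1$ from each of its two neighbours; in a string of length two, subtract $2$ from the other entry. The inverse operation is a \emph{blowup}. The symbol $2^{[r]}$ stands for $r$ consecutive $2$'s. Finally, a $2t$--tuple determines a \emph{labelling} of a regular $t$--gon: its entries are written in cyclic order on the vertices and the edges alternately, starting at a vertex.

\begin{thm}\label{t:main}
Every 3--braid knot $K$ of finite concordance order belongs to at least one of the following families.
\begin{enumerate}
\item One of $K$, $\overline K$ is the closure of
\[
\be=(\si_1\si_2)^3\si_1^{x_1}\si_2^{-y_1}\cdots\si_1^{x_t}\si_2^{-y_t},\qquad t,x_i,y_i\geq1,
\]
where $\sum y_i=\sum x_i+4$, and $(x_1+2,2^{[y_1-1]},\ldots,x_t+2,2^{[y_t-1]})$ arises from an iterated blowup of $(0,0)$ by changing two $1$'s to $2$'s. In this case $\be$ is quasi--positive and $K$ is ribbon.
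\item $K$ is the closure of $\si_1^m a\si_1^{-m}a^{-1}$ for some $a\in B_3$ and some odd $m\geq1$. In this case $K$ is ribbon, and if $m=1$ it is a symmetric union.
\item $K$ is the closure of
\[
\si_1^{x_1}\si_2^{-y_1}\cdots\si_1^{x_t}\si_2^{-y_t},\qquad t\geq2,\quad x_i,y_i\geq1,
\]
where $\sum y_i=\sum x_i$, and the labellings determined by $(x_1,y_1,\ldots,x_t,y_t)$ and $(y_1,x_2,\ldots,y_t,x_1)$ differ by a symmetry of the $t$--gon. In this case $K$ is amphichiral.
\end{enumerate}
\end{thm}

Families (1) and (3) are exactly those of~\cite{Li17}. Lisca's second family consists of the symmetric unions $L_a$, where $L_a$ is the closure of $\tau a\tau^{-1}a^{-1}$ with $\tau=\si_2\si_1\si_2^{-1}$; see~\cite[Section~4]{Li17}. Since $\tau$ is conjugate to $\si_1$, his statement is Theorem~\ref{t:main} with the added requirement $m=1$. That requirement cannot be kept.

\begin{thm}\label{t:example}
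The closure $K_0$ of
\[
\be_0=\si_1^2\si_2^{-1}\si_1^2\si_2^{-1}\si_1\si_2^{-2}\si_1^2\si_2^{-3}
\]
is a chiral ribbon knot. It lies in neither Family~(1) nor Family~(3), and it is not of the form $L_a$.
\end{thm}

The added knots are ribbon, so Theorem~\ref{t:main} still implies~\cite[Corollary~1.2]{Li17}.

\begin{cor}
A 3--braid knot of finite concordance order is ribbon or amphichiral.\qed
\end{cor}

\begin{rmks}
(1) The reduction to a lattice problem in Section~\ref{s:prelim} follows~\cite{Li17}, which builds on Baldwin~\cite{Ba08}. The parity argument in Lemma~\ref{l:triangles} is Lisca's use of the Wu element. The new ingredients are the surface of Proposition~\ref{p:strip} and the uniform treatment of all other cases in Proposition~\ref{p:wheel}.

(2) Counting the triangles at the boundary vertices of a surface is a standard device in the theory of friezes. See~\cite{CC73} for polygons, \cite{BPT16} for punctured discs and annuli, and~\cite{BC+} for the relation between the two boundaries of an annulus. We have not seen it used to analyse lattice embeddings.

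(3) Simone~\cite{Si} classified the embeddings of a single cyclic lattice. The string $(4,4,3,2,4,2,2)$ of $\be_0$ lies in his set $\mathcal S_{2b}$, with $x=1$ and dual strings $(4,2)$ and $(2,2,3)$. Brejevs~\cite{Br} constructed ribbon surfaces for the links coming from that set, which confirms independently that $K_0$ is ribbon. The conflict with~\cite{Li17} seems to have gone unnoticed. Brejevs and K\"ose~\cite[Theorem~2]{BK} reformulated Lisca's theorem, describing his first two families by products of two bands, and their statement needs the same amendment.
\end{rmks}

We do not claim that the added knots are symmetric unions.

\begin{problem}
Decide whether every knot in Family~(2) is a symmetric union.
\end{problem}

Section~\ref{s:prelim} turns finite concordance order into an identity between quadratic forms, and Section~\ref{s:latan} analyses that identity. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}. In Section~\ref{s:example} we prove Theorem~\ref{t:example} and locate the faulty step in~\cite{Li17}. No result of that paper is assumed.

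\section{Preliminaries}\label{s:prelim}

Let $e$ denote the exponent sum of a braid and $\sim$ conjugacy. Put $\De=\si_1\si_2\si_1$. Conjugation by $\De$ exchanges $\si_1$ and $\si_2$, and the element
\[
\De^2=(\si_1\si_2)^3=(\si_1^2\si_2)^2=(\si_2\si_1^2)^2
\]
is central. If $w$ is a word in the two letters $\si_1$ and $\si_2^{-1}$, let $\overline w$ be the word obtained by exchanging them. Changing all crossings and conjugating by $\De$ shows that the closure of $\De^{-2d}\overline w$ is the mirror image of the closure of $\De^{2d}w$. Reading a braid word backwards reverses the orientation of its closure.

\begin{prop}[{\cite[Proposition~8.6]{Ba08}}]\label{p:normal}
A nontrivial 3--braid knot $K$ of finite concordance order is the closure of a braid
\begin{equation}\label{e:normal}
\be=\De^{2d}\si_1^{x_1}\si_2^{-y_1}\cdots\si_1^{x_t}\si_2^{-y_t},\qquad t,x_i,y_i\geq1,
\end{equation}
with $|d|\leq1$ and $\sum y_i=\sum x_i+4d$. If $d=-1$, then $\overline K$ has such a presentation with $d=1$.
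\end{prop}

\begin{proof}
Let $K$ be the closure of $\be\in B_3$ and let $k$ be its order. The connected sum of $k$ copies of $K$ is slice, and it is the closure of a braid with $2k+1$ strands and exponent sum $ke(\be)$. By the slice--Bennequin inequality~\cite{Ru93}, a braid on $s$ strands which closes to a slice knot has $|e|\leq s-1$. Hence $|e(\be)|\leq2$.

By Murasugi~\cite{Mu74}, for some $d\in\bZ$ the braid $\be$ is conjugate to one of the form~\eqref{e:normal}, to $\De^{2d}\si_2^r$ with $r\in\bZ$, or to $\De^{2d}\si_1^{-r}\si_2^{-1}$ with $r\in\{1,2,3\}$. The only braids of the last two kinds which close to knots and have $|e|\leq2$ are $\si_1^{-1}\si_2^{-1}$ and $\De^2\si_1^{-3}\si_2^{-1}\sim\si_1\si_2$. Both give the unknot. So we may assume that $\be$ has the form~\eqref{e:normal}, and then $K$ has signature $2d-e(\be)$ by Erle~\cite{Er99}. The signature of a knot of finite order is zero. Thus $e(\be)=2d$, which gives $|d|\leq1$ and $\sum y_i=\sum x_i+4d$. The last claim follows from the description of mirror images above.
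\end{proof}

From now on $d\in\{0,1\}$ is fixed. To a string of integers $c=(c_1,\ldots,c_n)$ we attach a braid word and a quadratic form in $z_1,\ldots,z_n$:
\[
\be(c)=\prod_{i=1}^n\si_1^{c_i-2}\si_2^{-1},
\]
\begin{equation}\label{e:form}
q_c(z)=\sum_{i=1}^n\bigl(c_iz_i^2-2z_iz_{i+1}\bigr)=\sum_{i=1}^n\bigl((c_i-2)z_i^2+(z_i-z_{i+1})^2\bigr),
\end{equation}
with the convention $z_{i+n}=(-1)^dz_i$. Note that $e(\be(c))=\sum(c_i-3)$. The braid of Proposition~\ref{p:normal} is $\De^{2d}\be(c)$, where
\begin{equation}\label{e:string}
c=(x_1+2,2^{[y_1-1]},\ldots,x_t+2,2^{[y_t-1]}),\qquad \sum c_i=3n-4d,\qquad n\geq2.
\end{equation}
Here $n=\sum y_i$, and $n=1$ is excluded because it gives the unknot.

\begin{lemma}\label{l:blowdown}
\textup{(a)} If all $c_i\geq2$, then $q_c$ is positive definite, unless $d=0$ and all $c_i=2$.

\textup{(b)} If $c'$ is a blowdown of $c$, then $\be(c)\sim\be(c')$ and $q_c\cong q_{c'}\oplus\langle1\rangle$.
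\end{lemma}

\begin{proof}
Part (a) is read off from the second expression in~\eqref{e:form}. For (b), let $c_i=1$ be the deleted entry. Apply to the cyclic word $\be(c)$ and to the form $q_c$ the identities
\begin{align*}
\si_2^{-1}\si_1^{-1}\si_2^{-1}&=\si_1^{-1}\si_2^{-1}\si_1^{-1},\\
z_i^2-2z_i(z_{i-1}+z_{i+1})&=(z_i-z_{i-1}-z_{i+1})^2-z_{i-1}^2-z_{i+1}^2-2z_{i-1}z_{i+1}.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{p:embed}
Let $c$ be as in~\eqref{e:string}, and suppose that $\De^{2d}\be(c)$ closes to a knot $K$ of finite concordance order $k$. Let $F$ be the orthogonal sum of $k$ copies of $q_c$, a form in $N=kn$ variables. Then
\begin{equation}\label{e:squares}
F=\ell_1^2+\cdots+\ell_N^2
\end{equation}
for some integral linear forms $\ell_1,\ldots,\ell_N$ which are linearly independent modulo $2$.
\end{prop}

\begin{proof}
Draw the closed braid $\be(c)$ with its strands running downwards. Colour white the region to the left of the first strand and the $n$ regions between the second and third strands. Assign $0$ to the former and $z_1,\ldots,z_n$ to the latter. The Goeritz form is the sum, over all crossings, of the squared difference of the values on the two adjacent white regions. Each term carries the sign $+$ for $\si_1$ and $\si_2^{-1}$, and the sign $-$ for their inverses. When $d=0$ this sum is~\eqref{e:form}.

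When $d=1$ we use an idea credited in~\cite{Li17} to the referee, and replace the last letter $\si_2^{-1}$ by $\De^2\si_2^{-1}=\si_1^2\si_2\si_1^2$. The term $(z_n-z_1)^2$ becomes
\[
2z_n^2-(z_n-z_1)^2+2z_1^2=(z_n+z_1)^2.
\]
So in both cases $q_c$ is a Goeritz form of $K$. In particular its determinant is $\det K$, which is odd.

Let $M$ be the double cover of $B^4$ branched along the black surface, pushed into the interior. By Gordon and Litherland~\cite{GL78}, a suitable orientation of $M$ has intersection form $q_c$. The double cover of $B^4$ branched along a slice disc for $\#^kK$ is a rational homology ball~\cite[Lemma~2]{CG86}. Gluing it to the boundary connected sum of $k$ copies of $M$ gives a closed, smooth, oriented 4--manifold with $b_2=N$, which is positive definite by Lemma~\ref{l:blowdown}(a). By Donaldson's theorem~\cite{Do87}, the intersection lattice of such a manifold is the standard lattice $\bZ^N$. Restricting its coordinates to the homology of the copies of $M$ gives~\eqref{e:squares}. The square of the determinant of the $\ell_j$ is $(\det K)^k$, which is odd.
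\end{proof}

\section{Lattice analysis}\label{s:latan}

Throughout this section $c$, $F$ and the $\ell_j$ are as in Proposition~\ref{p:embed}. We index the variables of $F$ by the vertices of a graph $G$, the disjoint union of $k$ cycles of length $n$. A cycle of length two has two edges. The entry of $c$ belonging to a vertex $v$ is written $c_v$. We are free to change the sign of any $\ell_j$.

\subsection{Triangles and wheels}

\begin{lemma}\label{l:triangles}
After changes of sign, either some $\ell_j$ is a single variable $z_v$, or $d=0$ and every $\ell_j$ has the form $z_u+z_v-z_w$ with $u,v,w$ distinct.
\end{lemma}

\begin{proof}
Let $B$ be the symmetric bilinear form with $B(z,z)=F(z)$, and let $\one=(1,\ldots,1)$. In each row of the matrix of $B$ the off--diagonal entries have even sum. So for every integral $z$,
\[
\sum_j\ell_j(\one)\ell_j(z)=B(\one,z)\equiv\sum_vc_vz_v\equiv F(z)\equiv\sum_j\ell_j(z)\pmod2.
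\]
By independence, every $\ell_j(\one)$ is odd. Hence the sum $\|\ell_j\|^2$ of the squared coefficients of $\ell_j$ is odd too. Taking traces in~\eqref{e:squares} gives
\[
\sum_j\|\ell_j\|^2=\sum_vc_v=3N-4dk.
\]
If no $\|\ell_j\|^2$ equals $1$, it follows that $d=0$ and that all of them equal $3$. Each $\ell_j$ then has three nonzero coefficients, all $\pm1$. Moreover $\sum_j\ell_j(\one)^2=F(\one)=\sum_v(c_v-2)=N$, so each of the odd numbers $\ell_j(\one)$ is $\pm1$.
\end{proof}

\begin{defn}
A \emph{wheel} of size $m\geq1$ is a set of $m$ of the forms $\ell_j$ whose sum is $mz_v$ for some vertex $v$.
\end{defn}

The first alternative of Lemma~\ref{l:triangles} is a wheel of size $1$. In particular, such a wheel always exists when $d=1$.

\subsection{Embeddings with a wheel}

Let $\de_i$ be the string of length $n$ with $1$ in position $i$ and $0$ elsewhere.

\begin{prop}\label{p:wheel}
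Suppose that there is a wheel of size $m$. Then, for some $i$, a possibly empty sequence of blowdowns takes $c-m\de_i$ to a string of $2$'s if $d=0$, and to a pair of nonnegative integers if $d=1$.
\end{prop}

\begin{proof}
If $\sum_{j\in J}\ell_j=mz_v$ and $|J|=m$, then
\[
F-mz_v^2=\sum_{j\notin J}\ell_j^2+\sum_{j\in J}(\ell_j-z_v)^2.
\]
The $N$ linear forms on the right are dependent, because the last $m$ add up to zero. So $F-mz_v^2$ is positive semidefinite and degenerate. It is the orthogonal sum of $q_{c-m\de_i}$, for some $i$, and $k-1$ definite forms. Hence $q_{c-m\de_i}$ is positive semidefinite and degenerate. By Lemma~\ref{l:blowdown}(b), blowdowns preserve these two properties.

Blow down $c-m\de_i$ until its length is $1+d$ or no entry equals $1$, and call the result $b$. If the length is $1+d$, then $q_b$ is $(b_1-2)z_1^2$ for $d=0$ and $b_1z_1^2+b_2z_2^2$ for $d=1$, and the claim follows. If the length is greater, every variable occurs in a nonzero mixed term of $q_b$. Semidefiniteness then forces all entries of $b$ to be positive, hence at least $2$. By Lemma~\ref{l:blowdown}(a), $d=0$ and all entries equal $2$.
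\end{proof}

\subsection{Embeddings without wheels}

\begin{prop}\label{p:strip}
Suppose that the second alternative of Lemma~\ref{l:triangles} holds and that there is no wheel. Then the word $\overline{\be(c)}$ is a cyclic permutation of the word $\be(c)$, read either forwards or backwards.
\end{prop}

\begin{proof}
For each $\ell_j=z_u+z_v-z_w$ take a triangle with corners labelled $u,v,w$. Call the side $uv$ its \emph{base} and the other two sides its \emph{legs}. Comparing coefficients in~\eqref{e:squares}, we find that the label $v$ occurs in exactly $c_v$ triangles, and that for $u\neq v$
\[
\#\{\text{legs }uv\}=\#\{\text{bases }uv\}+\#\{\text{edges }uv\text{ of }G\}.
\]
We can therefore glue every base to a leg, matching labels and using no leg twice, and the legs left over correspond to the edges of $G$. The result is a compact surface $S$ with labelled vertices. It need not be connected or orientable.

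\emph{The surface has no interior vertex.} Suppose that $m$ triangles surround an interior vertex labelled $v$. They are distinct, because no triangle repeats a label. Each of the $m$ edges at this vertex is the base of one of these triangles and a leg of another. A triangle has only one base, so each of the $m$ triangles has its base $vu$ and a leg $vw$ at the vertex, and its linear form is $z_v+z_u-z_w$. In the sum of these forms, the far end of each edge appears once with each sign. The sum is thus $mz_v$, and we have found a wheel.

\emph{Every triangle has exactly one side on $\partial S$.} The boundary has $N$ edges, hence $N$ vertices, and all $N$ labels occur on it. So the labels identify $\partial S$ with $G$, and the vertex $v$ lies in exactly $c_v$ triangles. If a triangle had two sides on $\partial S$, their common vertex would have $c_v=1$, contrary to~\eqref{e:string}. Since there are $N$ triangles and $N$ boundary edges, the claim follows.

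Each component of $S$ is therefore a closed chain of triangles, as in Figure~\ref{f:strip}. Unroll one of them into a bi--infinite chain. Every vertex still lies in finitely many triangles, so this is a strip with a top and a bottom boundary line, and each interior edge joins the two lines. Each line covers a cycle of $G$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=1.3]
\draw[very thick] (0,0)--(6,0);
\draw[very thick] (0,1)--(6,1);
\draw[dashed] (0,0)--(0,1);
\draw[dashed] (6,0)--(6,1);
\draw (2,0)--(0,1)--(4,0)--(2,1)--(6,0)--(4,1);
\foreach \x/\n in {0/4,2/3,4/2,6/4} \node[above] at (\x,1) {$\n$};
\foreach \x/\n in {0/4,2/2,4/3,6/4} \node[below] at (\x,0) {$\n$};
\end{tikzpicture}
\caption{A chain for $c=(4,3,2)$, with the dashed sides identified. Each vertex $v$ is marked with $c_v$.}
\label{f:strip}
\end{figure}

Walk along the strip. Write $\si_2^{-1}$ for each triangle with a side on the top line and $\si_1$ for each triangle with a side on the bottom line, and call the resulting bi--infinite word $\omega$. The triangles at a top vertex $v$ spell $\si_2^{-1}\si_1^{c_v-2}\si_2^{-1}$. Hence $\omega$ is the periodic word $\cdots\be(c)\be(c)\cdots$, read forwards or backwards. The same argument along the bottom line shows that this is also true of $\overline\omega$. As $\be(c)$ and $\overline{\be(c)}$ have equal length, the proposition follows.
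\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{s:proof}

We begin with the properties claimed for Family~(2).

\begin{lemma}\label{l:ribbon}
Suppose that $m\geq1$ and that $\si_1^ma\si_1^{-m}a^{-1}$ closes to a knot $K$. Then $m$ is odd and $K$ is ribbon. If $m=1$, then $K$ is a symmetric union.
\end{lemma}

\begin{proof}
Put $\ga=a\si_1^{-m}a^{-1}$. Since $K$ is a knot, $m$ is odd and the permutation of $\ga$ is $(1\,3)$ or $(2\,3)$. Conjugating by $\si_1$ if necessary, we may assume that it is $(2\,3)$. Let $T$ be the $(2,m)$ torus knot. Because $\ga\sim\si_1^{-m}$, the closure of $\ga$ is the split union of $\overline T$ and an unknot $U$. The component $\overline T$ is the one through positions $2$ and $3$.

In the closure of $\si_1^m\ga$, consider the box containing the crossings $\si_1^m$. Attach a flat band in the region to its left, joining the first strand just above the box to the first strand just below it. Surgery along this band respects orientations. After the surgery the first strand bypasses the box, and the two left ends of the box are joined to each other. The box has thus become a local knot $T$ in the second strand of the closure of $\ga$. So one band move turns $K$ into the split link $(T\#\overline T)\sqcup U$. As $T$ is invertible, this link bounds two disjoint ribbon discs. Together with the band they form a ribbon disc for $K$.

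If $m=1$, draw the closed braid with the two crossings $\si_1^{\pm1}$ on a line through its centre, and with $a$ and $a^{-1}$ as reflections of each other in that line. Apart from those crossings, the line meets the diagram in two points of the third strand. This is a symmetric union diagram; compare~\cite[Section~2]{BK}.
\end{proof}

Now let $K$ be a 3--braid knot of finite concordance order. A knot which is the closure of
\begin{equation}\label{e:t=1}
\si_1^x\si_2^{-x}=\si_1^x\De\si_1^{-x}\De^{-1},\qquad x\geq1,
\end{equation}
lies in Family~(2). This covers the unknot. Otherwise Proposition~\ref{p:normal} applies. After passing to $\overline K$ when $d=-1$, we may assume that $K$ is the closure of $\be=\De^{2d}\be(c)$, with $d\in\{0,1\}$ and $c$ as in~\eqref{e:string}. Choose the forms $\ell_j$ of Proposition~\ref{p:embed}, with signs as in Lemma~\ref{l:triangles}.

\medskip
\emph{First case: $d=1$.} There is a wheel of size $1$. By Proposition~\ref{p:wheel}, some $c-\de_i$ blows down to a pair of nonnegative integers. Blowdowns preserve the exponent sum $e(\be(c-\de_i))=-5$, so this pair is $(0,1)$ or $(1,0)$. Perform the corresponding blowups starting from $(0,0)$ instead. We obtain an iterated blowup $s$ of $(0,0)$ such that $c=s+\de_i+\de_j$ for some $j$.

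An iterated blowup of $(0,0)$ of length at least four has two non--adjacent $1$'s. Indeed, in length four it is $(1,2,1,2)$ up to rotation. A further blowup leaves at least one of two non--adjacent $1$'s unchanged, and creates a new $1$ not adjacent to it. In our case $n=\sum x_i+4\geq5$, and all entries of $c$ are at least $2$. So $i\neq j$ and $s_i=s_j=1$, as required for Family~(1).

By Lemma~\ref{l:blowdown}(b) we have $\De^2\be(s)\sim\De^2\be(0,0)=1$. The word $\be$ is obtained from $\De^2\be(s)$ by inserting two letters $\si_1$. That is, $\be=g_1\si_1g_2\si_1g_3$ with $g_1g_2g_3=1$, and so
\[
\be=(g_1\si_1g_1^{-1})(g_3^{-1}\si_1g_3)
\]
is quasi--positive. The two inserted crossings are bands which join the components of a three--component unlink into $K$. Hence $K$ is ribbon.

\medskip
\emph{Second case: $d=0$ and there is a wheel.} Let $m$ be its size. By Proposition~\ref{p:wheel} and Lemma~\ref{l:blowdown}(b), some $\be(c-m\de_i)$ is conjugate to a power of $\si_2$. Its exponent sum is $-m$, so it is conjugate to $\si_1^{-m}$. The word $\be$ is obtained from it by inserting $\si_1^m$. Therefore $\be\sim\si_1^ma\si_1^{-m}a^{-1}$ for some $a\in B_3$, and $K$ lies in Family~(2) by Lemma~\ref{l:ribbon}.

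\medskip
\emph{Third case: $d=0$ and there is no wheel.} If $t=1$, then $\be$ has the form~\eqref{e:t=1}, so assume $t\geq2$. By Proposition~\ref{p:strip}, the cyclic words $\be$ and $\overline\be$ agree up to reversal. Since $\overline\be$ closes to $\overline K$, the knot $K$ is amphichiral. For each of the two words, write the lengths of the runs of $\si_1$ on the vertices of a $t$--gon and the lengths of the runs of $\si_2^{-1}$ on its edges. We obtain the labellings determined by $(x_1,y_1,\ldots,x_t,y_t)$ and $(y_1,x_2,\ldots,y_t,x_1)$. These therefore differ by a rotation or a reflection, and $K$ lies in Family~(3).\qed

\section{The proof of Theorem~\ref{t:example}}\label{s:example}

The permutation of $\be_0$ is that of $\si_1\si_2$, so $K_0$ is a knot. We have
\[
\be_0=\be(4,4,3,2,4,2,2)=\si_1^3\,\be(1,4,3,2,4,2,2),
\]
and there are blowdowns
\[
(1,4,3,2,4,2,2)\to(3,3,2,4,2,1)\to(2,3,2,4,1)\to(1,3,2,3)\to(2,2,2).
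\]
Since $\be(2,2,2)=\si_2^{-3}\sim\si_1^{-3}$, Lemma~\ref{l:blowdown}(b) gives $\be_0=\si_1^3a\si_1^{-3}a^{-1}$ for some $a\in B_3$. By Lemma~\ref{l:ribbon}, $K_0$ is ribbon.

Let $\rho\colon B_3\to SL_2(\bZ)$ be the standard homomorphism, with
$\rho(\si_1)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\rho(\si_2^{-1})=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The double branched cover of the closure of a 3--braid $\be$ has a genus one open book whose monodromy acts on homology by $\rho(\be)$. Its first homology is thus the cokernel of $\rho(\be)-I$. We compute
\[
\rho(\be_0)=\begin{pmatrix}3&2\\1&1\end{pmatrix}^2\begin{pmatrix}3&1\\2&1\end{pmatrix}\begin{pmatrix}7&2\\3&1\end{pmatrix}=\begin{pmatrix}400&117\\147&43\end{pmatrix}.
\]
Hence $\det K_0=441$, and $K_0$ is nontrivial. Being slice, it is not a torus knot.

By the Classification Theorem of Birman and Menasco~\cite{BM93}, if an oriented knot is neither trivial nor a $(2,r)$ torus knot, then the 3--braids closing to it form at most two conjugacy classes. When there are two, they are represented by $\si_1^p\si_2^q\si_1^r\si_2^{\varepsilon}$ and $\si_1^p\si_2^{\varepsilon}\si_1^r\si_2^q$ with $\varepsilon=\pm1$. As cyclic words these are reverses of each other. So every 3--braid closing to $K_0$, with either orientation, is conjugate to $\be_0$ or to $\be_0$ read backwards.

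\medskip
\emph{$K_0$ is not in Family~(1).} A knot in that family is the closure of a 3--braid with exponent sum $\pm2$, whereas $e(\be_0)=0$.

\medskip
\emph{$K_0$ is chiral, hence not in Family~(3).} The group $B_3/\langle\De^2\rangle$ is the free product $\bZ/2*\bZ/3$, with factors generated by $\De$ and $\theta=\si_1\si_2$. In it $\si_1=\theta^{-1}\De$ and $\si_2^{-1}=\theta\De$. Words in the letters $\si_1,\si_2^{-1}$ are thus cyclically reduced, and two of them are conjugate only if they differ by a cyclic permutation. The word $\overline{\be_0}$ contains $\si_1^3$, and the cyclic word $\be_0$ does not. So $\overline{\be_0}$, which closes to the mirror image of $K_0$, is conjugate neither to $\be_0$ nor to its reverse.

\medskip
\emph{$K_0$ is not of the form $L_a$.} Otherwise $\be_0$ would be the product, in some order, of a conjugate of $\si_1$ and a conjugate of $\si_1^{-1}$, since this property is preserved by conjugation and by reading backwards. Then $\rho(\eta\be_0)$ would have trace $2$ for some $\eta\sim\si_1^{-1}$. For any such $\eta$ there are integers $x,y$ with
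\[
\rho(\eta)=\begin{pmatrix}1+xy&-x^2\\y^2&1-xy\end{pmatrix},
\]
and so
\[
\operatorname{tr}\rho(\eta\be_0)=443-147x^2+357xy+117y^2\equiv3-2(x+2y)^2\pmod5.
\]
The right--hand side takes only the values $0$, $1$ and $3$ modulo $5$, so the trace is never $2$.\qed

\begin{rmk}
We have $\rho(\si_1^ma\si_1^{-m}a^{-1})\equiv I\pmod m$. For a knot in Family~(2), the first homology of the double branched cover therefore surjects onto $(\bZ/m)^2$. So Theorem~\ref{t:main} gives the original statement of~\cite[Theorem~1.1]{Li17} whenever that homology group is cyclic.
\end{rmk}

\begin{rmk}
The step of~\cite{Li17} which loses the wheels of size $m>1$ is Lemma~3.11(3), in the numbering of the arXiv version. Given a basis vector of the cyclic lattice with two nonzero coordinates, it asserts that a second basis vector shares both of them and has at least four nonzero coordinates. For $d=0$ and $c=(3,3,4,2,4,2)$, however,
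\begin{align*}
q_c={}&(z_2+z_4-z_3)^2+(z_2+z_5-z_4)^2+(z_1+z_5-z_2)^2\\
&+(z_3+z_1-z_5)^2+(z_3+z_5-z_6)^2+(z_3+z_6-z_1)^2,
\end{align*}
and the corresponding embedding satisfies the hypotheses of that lemma. The variable $z_4$ occurs in two of the linear forms. The only other variable occurring in both is $z_2$, and it occurs in just three. The last three forms make up a wheel of size~$3$.
\end{rmk}

\end{document}
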